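# Learning Preferences from Sparse Mutual-Consent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a single sparse network reveals about preferences when links require mutual consent and every agent has a fixed effect. Under rank conditions, homophily coefficients can be estimated consistently if and only if the expected number of links diverges. Coefficients on a partner's characteristics can be estimated consistently if and only if the average degree diverges, and their optimal rate is the average degree itself. We construct estimators from leave-one-out degree equations, show that they attain the local asymptotic minimax bound, and provide standard errors. The results cover logistic shocks and other distributions with a smooth exponential lower tail.

## 1. Introduction

Friendships, coauthorships, and informal insurance arrangements exist only when both parties agree. The researcher sees the agreement but not the two decisions behind it. Moreover, agents differ in unobserved sociability, and most have few links relative to the population.

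Two questions are commonly asked of such data. Do people prefer partners who resemble them? Do they prefer partners who are richer, abler, or more open-minded? The first concerns *homophily* and the second *partner effects*. The standard model for both is dyadic link formation with nontransferable utility and individual fixed effects.

Li, Shi, and Zheng (2026) estimate this model efficiently when the network is dense and the covariates are symmetric, which excludes partner effects. Chen and Wu (2026) allow sparsity and asymmetric covariates under logistic shocks. Their estimator is asymptotically normal provided that the density of an $n$-agent network is much larger than $n^{-5/4}$. These results leave open how sparse a network can be before preferences cannot be learned, and how precisely they can be learned until then.

This paper answers both questions. Let $m$ and $\lambda$ denote the orders of the expected number of links and of the average degree. Homophily can be learned exactly when $m\to\infty$, so the density need only be much larger than $n^{-2}$. Partner effects can be learned exactly when $\lambda\to\infty$, and the optimal estimation error is of order $1/\lambda$. A network with bounded average degree therefore cannot reveal partner effects, however many agents it contains.

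The two thresholds have a simple explanation. When consent is rare, a link probability is nearly the exponential of the sum of two utility indices. A partner's attractiveness enters that sum exactly as the partner's sociability does. The two are separated only by *saturation*: under logistic shocks, for example, sociable agents are slightly less selective. This effect is small, and detecting it takes many links per agent.

Our estimators match each agent's fitted degree to the observed one, but evaluate saturation as though the agent had one link fewer. This adjustment removes the incidental-parameter bias even when most agents are isolated and no fixed effect is consistently estimable.

The rest of the paper is arranged as follows. Section 2 discusses an application and earlier work, and Section 3 sets up the model. Section 4 gives identifying conditions and impossibility results. Section 5 develops estimation and inference, and Section 6 concludes. The Appendix contains all proofs.

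## 2. Motivating Application and Related Literature

### 2.1. Academic Discussion Partners

Chen and Wu (2026) study a discussion network among social work students. They find academic homophily, and they find that students who are open to different perspectives are more attractive partners. The first finding concerns similarity within a pair, whereas the second concerns a characteristic of the partner alone. Our results show that these two kinds of coefficient have different effective sample sizes in a sparse network.

### 2.2. Network Formation with Fixed Effects

With transferable utility and logistic shocks, degrees are sufficient for the fixed effects, and the tetrad logit of Graham (2017) applies to sparse networks. This sufficiency is lost under mutual consent. Gao, Li, and Xu (2023) obtain semiparametric identification and consistency in dense networks. Marshall (2026) allows dependent shocks but omits fixed effects.

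The closest papers are Li, Shi, and Zheng (2026) and Chen and Wu (2026). The former combine degree equations, a one-step update, and a bagged jackknife. We also use the first two ingredients. The latter derive exact moment restrictions on five-node subgraphs, which hold for arbitrary fixed effects. We bound the dispersion of the fixed effects, and in return obtain sharp thresholds and efficiency.

### 2.3. Partial Observability and Matching

Observing only the product of two decisions is the partial observability problem of Poirier (1980). Menzel (2015) shows that large one-to-one matching markets identify only the sum of the two sides' systematic utilities. Diamond and Agarwal (2017) show that many-to-one matches can separate the two sides. Our degree threshold is a quantitative counterpart for networks.

The proofs use several known devices: stability of degree equations, in the spirit of Chatterjee, Diaconis, and Sly (2011); the contraction coefficient of Dobrushin (1956); the leave-one-out identity behind Poisson approximation (Chen, 1975); and a one-step update with sample splitting, as in Schick (1986).

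## 3. The Setup and Parameters

### 3.1. Mutual Consent in a Sparse Network

Agents $i\ne j$ in $\{1,\dots,n\}$ are linked according to
$$
D_{ij}=1\{\alpha_i+U_{ij}'\beta_0+V_{ij}'\gamma_0\ge\varepsilon_{ij}\}\;1\{\alpha_j+U_{ji}'\beta_0+V_{ji}'\gamma_0\ge\varepsilon_{ji}\},
\qquad V_{ij}=-V_{ji}.
$$
The covariates and the unknown fixed effects $\alpha_i$ are nonrandom and may change with $n$. We call $\beta$ the homophily coefficient, although $U_{ij}$ need not be symmetric. We call $\gamma$ the partner effect, and allow it to be absent.

Antisymmetry of $V$ covers a partner's characteristic $X_j$. Indeed, $X_j'\gamma=(X_j-X_i)'\gamma+X_i'\gamma$, and the last term is absorbed by $\alpha_i$.

**Assumption 1 (Sparse Mutual-Consent Network).**

1. *The shocks are i.i.d. with known distribution function $F$. The function $q(z):=F(\log z)/z$ extends to a twice continuously differentiable function on some interval $[0,z_0]$, with $q(0)=1$.*
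2. *The covariates are uniformly bounded. The parameter $\vartheta_0:=(\beta_0,\gamma_0)$ is an interior point of a compact convex set $\Theta=B\times\Gamma$.*
3. *With $\theta_i:=e^{\alpha_i}$ and $r:=n^{-1}\sum_i\theta_i$, we have $r\to0$ and $1/C_0\le\theta_i/r\le C_0$ for a known constant $C_0$.*

Logistic shocks give $q(z)=1/(1+z)$, and the complementary log-log link gives $q(z)=(1-e^{-z})/z$. Normal shocks are not covered. The fixed effects may be related to the covariates in any way.

Write $b_{ij}(\vartheta):=\exp(U_{ij}'\beta+V_{ij}'\gamma)$ and $b_{ij}:=b_{ij}(\vartheta_0)$. The consent and link probabilities are
$$
g_{ij}:=\theta_ib_{ij}\,q(\theta_ib_{ij}),\qquad p_{ij}:=g_{ij}g_{ji}.
$$
The density is thus of order $r^2$. Define
$$
m:=n^2r^2,\qquad \lambda:=nr^2,\qquad\text{so that}\quad m=n\lambda,\quad \lambda=r\sqrt m .
$$

### 3.2. The Joint Index and Saturation

Let $s_{ij}:=U_{ij}+U_{ji}$ and
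$$
h_{ij}(\gamma):=q'(0)\{\theta_ib_{ij}(\beta_0,\gamma)+\theta_jb_{ji}(\beta_0,\gamma)\}/r .
$$
Since $V$ is antisymmetric,
$$
\log p_{ij}=\alpha_i+\alpha_j+s_{ij}'\beta_0+r\,h_{ij}(\gamma_0)+O(r^2). \tag{1}
$$
Partner effects enter only through the saturation terms, which are of order $r$. Sampling error is of order $m^{-1/2}$. The ratio of these two magnitudes is $\lambda$.

## 4. Identification Through Saturation

Sums without limits run over $i<j$. For symmetric arrays, put $\langle\psi,\phi\rangle:=\sum p_{ij}\psi_{ij}\phi_{ij}$ and $\|\psi\|^2:=\langle\psi,\psi\rangle$. Let $\psi^\perp_{ij}:=\psi_{ij}-a_i-a_j$ be the residual from projecting $\psi$ on additive arrays in this inner product. Vector arrays are treated coordinatewise. Each condition below is to hold for some $c>0$ and all large $n$.

**Assumption 2 (Variation in the Joint Index).** *For all $k$, $\|(s'k)^\perp\|^2\ge cm|k|^2$.*

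**Assumption 3 (Variation in Saturation).** *For all $k$ and all $\gamma\in\Gamma$,*
$$
\|\{s'k+h(\gamma)-h(\gamma_0)\}^\perp\|^2\ge cm\,(|k|^2+|\gamma-\gamma_0|^2).
$$

Assumption 3 implies Assumption 2 and requires $q'(0)\neq0$. Some curvature is needed: if $q$ is constant near zero, as with Laplace shocks, then the law of a sparse network does not depend on $\gamma$. Under random sampling, both assumptions follow from primitive conditions.

**Proposition 1 (Random Sampling).** *Let Assumption 1 hold with $\alpha_i=A_i+\text{const}_n$, $U_{ij}=U(X_i,X_j)$, and $V_{ij}=V(X_i,X_j)$, where $(X_i,A_i)$ are i.i.d. and $A_i$, $U$, $V$ are bounded. Suppose that no nonzero linear combination of the coordinates of $s_{12}$ is almost surely of the form $a(X_1)+a(X_2)$. Then Assumption 2 holds almost surely. Assumption 3 also holds almost surely if, in addition, $q'(0)\ne0$, $\operatorname{Var}(A_1\mid X_1)>0$ almost surely, and $E[V_{12}V_{12}']$ is nonsingular.*

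Unobserved heterogeneity therefore helps here: it makes saturation differ across agents who look alike. The next result limits what any procedure can do.

**Theorem 1 (Limits to Learning).** *Under Assumption 1, there is a constant $C$ with the following property for large $n$. For any $\vartheta,\vartheta^*\in\Theta$ with the same fixed effects, the two error probabilities of any test between them sum to at least*
$$
\tfrac12\exp\{-C(m|\beta-\beta^*|^2+\lambda^2|\gamma-\gamma^*|^2)\}.
$$
*Hence consistent estimation of $\beta$ requires $m\to\infty$, and consistent estimation of $\gamma$ requires $\lambda\to\infty$. Uniformly over a neighborhood of $\vartheta_0$, no estimator has error $o_p(m^{-1/2})$ for $\beta$ or $o_p(\lambda^{-1})$ for $\gamma$.*

## 5. Estimation and Inference via Degree Matching

### 5.1. Leave-One-Out Degree Equations

Let $d_i:=\sum_{j\neq i}D_{ij}$. Call agent $i$ *active* if $d_i\ge1$, and in that case put $\chi_i:=1-1/d_i$. For inactive agents set $\tau_i=\chi_i=0$. Define
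$$
P_{ij}(\tau,\vartheta):=\tau_ib_{ij}(\vartheta)\,q\{\chi_i\tau_ib_{ij}(\vartheta)\}\cdot\tau_jb_{ji}(\vartheta)\,q\{\chi_j\tau_jb_{ji}(\vartheta)\},
$$
and solve
$$
\sum_{j\ne i}P_{ij}(\tau,\vartheta)=d_i\qquad\text{for all active } i. \tag{2}
$$
Let $\hat\tau(\vartheta)$ be the positive solution whose largest coordinate is smallest, and let $\hat P_{ij}(\vartheta)$ be the fitted values. The solution exists for all $\vartheta$ with probability approaching one; estimators are defined arbitrarily on exceptional events.

To understand $\chi_i$, note that the leading saturation term involves $\theta_i^2$. Its fitted counterpart $\chi_i\hat\tau_i^2$ is roughly proportional to $d_i(d_i-1)$, which is unbiased for the squared mean of a Poisson count.

For a symmetric array $\psi$, define
$$
T(\vartheta;\psi):=\sum\{D_{ij}-\hat P_{ij}(\vartheta)\}\psi_{ij}.
$$
Let $\hat J(\vartheta;\psi)$ be the weighted residual cross-product matrix from regressing $\psi$ on additive arrays with weights $\hat P_{ij}(\vartheta)$. Finally, put $\xi_{ij}:=D_{ij}-p_{ij}$.

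### 5.2. Homophily

Fix any $\gamma\in\Gamma$, and let $\hat\beta(\gamma)$ minimize $|T(\beta,\gamma;s)|$ over $B$. Put $J_s:=\langle s^\perp,s^{\perp\prime}\rangle$.

**Theorem 2 (Homophily).** *Suppose that Assumptions 1 and 2 hold and $m\to\infty$.*

1. *We have $\hat\beta(\gamma)-\beta_0=O_p\{(1+\lambda)/\sqrt m\}=o_p(1)$.*
2. *If $V$ is absent, or $\gamma=\gamma_0$, or $\lambda\to0$, then*
$$
\hat\beta(\gamma)-\beta_0=J_s^{-1}\sum\xi_{ij}s^\perp_{ij}+o_p(m^{-1/2}),\qquad J_s^{1/2}\{\hat\beta(\gamma)-\beta_0\}\xrightarrow{d}N(0,I),
$$
*and $\hat J(\hat\beta(\gamma),\gamma;s)=J_s+o_p(m)$.*

The number of links may diverge arbitrarily slowly, and no tuning parameter is involved.

### 5.3. Partner Effects

Now let $\lambda\to\infty$. By (1), the natural instrument for $\gamma$ is $\nabla h$, which depends on the fixed effects. We estimate it from links that are not used afterwards.

Set aside a nonrandom set $\mathcal A$ of $n_0$ agents, with $n_0/n\to0$ and $n_0r^2\to\infty$. For instance, $n_0$ may be of order $n/\sqrt\lambda$. Apply Section 5.2 to the network within $\mathcal A$, at any fixed $\gamma$, to obtain $\check\beta$ and the corresponding solution $\check\tau$ of (2). For $i\notin\mathcal A$, put
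$$
\check\theta_i:=\frac{\sum_{j\in\mathcal A}D_{ij}}{\sum_{j\in\mathcal A}\check\tau_j\exp(s_{ij}'\check\beta)},\qquad
\check r:=\frac1{n-n_0}\sum_{i\notin\mathcal A}\check\theta_i,\qquad
\check\omega_i:=\min\{\check\theta_i/\check r,\,C_0\}.
$$
Define
$$
\check h_{ij}(\gamma):=q'(0)\{\check\omega_ib_{ij}(\check\beta,\gamma)+\check\omega_jb_{ji}(\check\beta,\gamma)\},\qquad
\check G(\gamma):=\begin{pmatrix}s\\ \nabla\check h(\gamma)\end{pmatrix}.
$$
Compute $T$ and $\hat J$ on the *main network*, formed by the agents outside $\mathcal A$. Let $\tilde\vartheta$ minimize $\sup_{\bar\gamma\in\Gamma}|T(\vartheta;\check G(\bar\gamma))|$ over $\Theta$. The final estimator is given by the update
$$
\begin{pmatrix}\hat\beta-\tilde\beta\\ \check r(\hat\gamma-\tilde\gamma)\end{pmatrix}
=\hat J^{-1}\,T(\tilde\vartheta;\check G(\tilde\gamma)),\qquad \hat J:=\hat J(\tilde\vartheta;\check G(\tilde\gamma)).
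$$
On the full network, put $G:=(s',\nabla h(\gamma_0)')'$ and $J:=\langle G^\perp,G^{\perp\prime}\rangle$. By Assumption 3, all eigenvalues of $J$ are of order $m$.

**Theorem 3 (Partner Effects).** *Suppose that Assumptions 1 and 3 hold, $\lambda\to\infty$, and Assumption 2 holds for the network within $\mathcal A$. Then*
$$
\begin{pmatrix}\hat\beta-\beta_0\\ r(\hat\gamma-\gamma_0)\end{pmatrix}
=J^{-1}\sum\xi_{ij}G^\perp_{ij}+o_p(m^{-1/2}),\qquad
J^{1/2}\begin{pmatrix}\hat\beta-\beta_0\\ r(\hat\gamma-\gamma_0)\end{pmatrix}\xrightarrow{d}N(0,I).
$$
*Moreover, $\hat J=J+o_p(m)$ and $\check r/r\xrightarrow{p}1$. In particular, $\hat\gamma-\gamma_0=O_p(1/\lambda)$.*

The degree may diverge arbitrarily slowly, and Wald inference based on $\hat J$ and $\check r$ is valid. In the setting of Proposition 1, the condition on $\mathcal A$ holds for the first $n_0$ agents.

### 5.4. Efficiency

**Theorem 4 (Efficiency).** *Under the conditions of Theorem 3, there is a local submodel $(\beta_t,\gamma_t,\alpha_t)$, indexed by a vector $t$ and passing through the truth at $t=0$, with the following property. For every estimator $(\beta^\dagger,\gamma^\dagger)$ and every bowl-shaped loss $\mathcal L$,*
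$$
\sup_{\mathcal I\ \mathrm{finite}}\liminf_{n\to\infty}\max_{t\in\mathcal I}\,
E_t\,\mathcal L\left\{J^{1/2}\begin{pmatrix}\beta^\dagger-\beta_t\\ r(\gamma^\dagger-\gamma_t)\end{pmatrix}\right\}\ge E\,\mathcal L\{N(0,I)\}.
$$
*The estimator in Theorem 3 attains equality for bounded continuous $\mathcal L$. Under the conditions of Theorem 2(2), the same statements hold for $\beta$, with $J_s$ and $\hat\beta(\gamma)$.*

The table collects the results.

| Regime | Homophily $\beta$ | Partner effects $\gamma$ |
|---|---|---|
| $m$ bounded | not consistently estimable | not consistently estimable |
| $m\to\infty$, $\lambda\to0$ | rate $\sqrt m$, efficient | not consistently estimable |
| $\lambda\asymp1$ | rate $\sqrt m$; efficient if $\gamma_0$ is known or absent | not consistently estimable |
| $\lambda\to\infty$ | rate $\sqrt m$, efficient | rate $\lambda$, efficient |

**Remark 1 (Bounded Degree).** When $\lambda\asymp1$ and $\gamma_0$ is unknown, we establish the optimal rate for $\beta$, but neither efficiency nor a centered normal limit. By (1), the unlearnable partner effect can then shift $\hat\beta$ by the order of its standard error.

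## 6. Conclusion

A sparse mutual-consent network has two effective sample sizes. The number of links governs what can be learned about homophily, and the squared average degree governs what can be learned about partner effects. Leave-one-out degree matching delivers both optimal rates and, outside the case in Remark 1, efficient inference.

The analysis is asymptotic and relies on independent shocks with a known distribution and on fixed effects of bounded dispersion. Normal shocks, hubs, and strategic dependence between links are natural subjects for further work.

## Appendix S-1. Proofs of the Results in the Main Text

Throughout, $n$ is large. The constants in $\lesssim$, $\asymp$, and $O(\cdot)$ do not depend on $n$, on the agents, or on $\vartheta$. We write $\|\cdot\|_\infty$ for the largest absolute entry and $\|\cdot\|_{L^2}$ for the root mean square of a random variable.

### S-1.1. Proof of Proposition 1

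Since $p_{ij}\asymp r^2$, the quantity $\|\psi^\perp\|^2/m$ has the same order as $\min_a n^{-2}\sum_{i\ne j}(\psi_{ij}-a_i-a_j)^2$. Let $\psi_{ij}$ be a bounded symmetric function of $Z_i=(X_i,A_i)$ and $Z_j$.

The minimizers are bounded (Lemma 1 below), so including the diagonal changes the minimum by $O(1/n)$. With the diagonal included, the minimum is the mean square of the doubly centered matrix, which is a combination of V-statistics. It converges almost surely to
$$
Q(\psi):=\min_aE\{\psi_{12}-a(Z_1)-a(Z_2)\}^2 .
$$
These functionals are Lipschitz in the supremum norm on bounded sets. Convergence is therefore uniform on compact families, and it suffices to show $Q>0$ pointwise on a suitable compact family.

After normalization, the arrays in Assumption 3 belong to the family
$$
\psi_{12}=s_{12}'k+\kappa\{e^{A_1}\phi(X_1,X_2)+e^{A_2}\phi(X_2,X_1)\},\qquad
\phi(X_1,X_2)=b_{12}\frac{e^{xV_{12}'u}-1}{x}.
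$$
Here $|k|^2+\kappa^2=1$, $|u|=1$, and $0\le x\le\operatorname{diam}\Gamma$, with $\phi=b_{12}V_{12}'u$ at $x=0$. This family is compact. If $\kappa=0$, then $Q>0$ by the condition on $s$, which proves Assumption 2.

Suppose that $\kappa\ne0$ and $\psi_{12}=a(Z_1)+a(Z_2)$ almost surely. Taking covariances with $e^{A_1}$, conditional on $(X_1,Z_2)$, gives
$$
\kappa\operatorname{Var}(e^{A_1}\mid X_1)\,\phi(X_1,X_2)=\operatorname{Cov}\{e^{A_1},a(Z_1)\mid X_1\}.
$$
Thus $\phi(X_1,X_2)=f(X_1)$ for some $f$. Since $\phi$ has the sign of $V_{12}'u$, antisymmetry gives $\operatorname{sign}f(X_1)=-\operatorname{sign}f(X_2)$ almost surely. For i.i.d. variables this forces $f=0$. Hence $V_{12}'u=0$ almost surely, a contradiction. ∎

### S-1.2. Proof of Theorem 1

We have
$$
\log p_{ij}(\vartheta)=\alpha_i+\alpha_j+s_{ij}'\beta+\log q\{\theta_ib_{ij}(\vartheta)\}+\log q\{\theta_jb_{ji}(\vartheta)\}.
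$$
Hence $|p_{ij}(\vartheta)-p_{ij}(\vartheta^*)|\lesssim r^2(|\beta-\beta^*|+r|\gamma-\gamma^*|)$.

The Kullback–Leibler divergence between Bernoulli laws with means $p$ and $p^*$ is at most $(p-p^*)^2/\{p^*(1-p^*)\}$. Summing over dyads and using $mr^2=\lambda^2$ gives
$$
\mathrm{KL}\lesssim m|\beta-\beta^*|^2+\lambda^2|\gamma-\gamma^*|^2 .
$$
The errors of any test sum to at least $\frac12e^{-\mathrm{KL}}$ (Tsybakov, 2009, Theorem 2.2). The claims about estimators follow by applying this to the test that selects the value nearer to the estimate. ∎

### S-1.3. Additional Details on the Degree Equations

From now on, Assumption 1 holds and $m\to\infty$. Lemmas 1–4 use $r$ only through $\theta_i\asymp r$, so they also apply to subnetworks.

**Lemma 1.** *Let $w$ be a probability vector with $\max_i w_i\le\delta$. Suppose that a square matrix $A$ satisfies $cw_j\le A_{ij}\le Cw_j$ for $i\ne j$, $|A_{ii}-1|\le\delta$, and $|\sum_{j\ne i}A_{ij}-1|\le\delta$. If $\delta$ is small enough given $c$, then $A$ is invertible, and $Az=y$ implies*
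$$
|z_i|\lesssim|y_i|+\sum_jw_j|y_j| .
$$

*Proof.* Let $\Pi$ be the off-diagonal part of $A$, with rows rescaled to sum to one. Any two rows of $\Pi$ share mass at least $c/4$. Thus $\operatorname{osc}(\Pi z)\le(1-c/4)\operatorname{osc}(z)$, where $\operatorname{osc}:=\max-\min$.

If $(I+\Pi)z=y$, it follows that $\operatorname{osc}(z)\le8\|y\|_\infty/c$. The identity $2z_i=y_i+\{z_i-(\Pi z)_i\}$ then gives $\|z\|_\infty\lesssim\|y\|_\infty$. Since $A-I-\Pi$ has absolute row sums at most $2\delta$, the same bound holds for $A$.

Finally, let $Az=y$ and put $y_i^\circ:=y_i/A_{ii}$. Every entry of $A(z-y^\circ)$ is $O(\sum_jw_j|y_j|)$, and the claim follows. ∎

Let $\mu_i:=Ed_i\asymp\lambda$. The coefficients in $\psi^\perp$ solve $a_i+\sum_j(p_{ij}/\mu_i)a_j=\sum_j(p_{ij}/\mu_i)\psi_{ij}$. Lemma 1 with uniform $w$ gives $\|a\|_\infty+\|\psi^\perp\|_\infty\lesssim\|\psi\|_\infty$.

Define
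$$
x_i:=d_i-\mu_i,\qquad u_i:=d_i(x_i-1),\qquad \Omega_i:=d_i(x_i-1)^2,\qquad \Omega:=m^{-1}\sum_i\Omega_i .
$$
The identity $E\,d_if(d_i)=\sum_jp_{ij}Ef(d_i-D_{ij}+1)$ gives $E\Omega_i\le\mu_i^2$. Hence
$$
E\Omega\lesssim\lambda. \tag{S.1}
$$
Let $M:=\sum_id_i$ and $\delta_n:=r^{1/4}+m^{-1/4}$, and define the event
$$
\mathcal E:=\{EM/2\le M\le2EM,\ \max_id_i\le\delta_n\sqrt m\}.
$$

**Lemma 2.** *We have $\Pr(\mathcal E)\to1$. On $\mathcal E$, for every $\vartheta\in\Theta$, system (2) has exactly one solution whose coordinates are below a small fixed constant. It is continuous in $\vartheta$ and satisfies $\hat\tau_i(\vartheta)\asymp d_i/\sqrt m$. If $\tau_i\asymp d_i/\sqrt m$ and $y_i:=\log\{\sum_jP_{ij}(\tau,\vartheta)/d_i\}$ for active $i$, then*
$$
|\log\{\hat\tau_i(\vartheta)/\tau_i\}|\lesssim|y_i|+\sum_jd_j|y_j|/M. \tag{S.2}
$$

*Proof.* Chebyshev's inequality handles $M$, because $\operatorname{Var}M\lesssim EM\asymp m$. If $d_i>\delta_n\sqrt m$, then $x_i-1\ge d_i/2$, so $\Omega\ge\delta_n^3\sqrt m/4$. By (S.1), this has probability $O(r/\delta_n^3)=o(1)$.

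Work on $\mathcal E$ with the active agents, and put $H_i(z):=\log\sum_jP_{ij}(e^z,\vartheta)$. Consider any convex region of the form $\max_i|z_i-\log(d_i/\sqrt m)|\le C$. There, $P_{ij}\asymp d_id_j/m$ and $\partial\log P_{ij}/\partial z_i=1+O(\delta_n)$. The Jacobian of $H$, and its average along any segment, therefore satisfy Lemma 1 with $w_i=d_i/M$. This gives injectivity on the region, and it gives (S.2) once a solution is known to lie in such a region.

Next, suppose that all $\tau_i$ are small enough that the values of $q$ in $P_{ij}$ lie in $[1/2,2]$, and that $\sum_jP_{ij}\asymp d_i$. With $\Sigma:=\sum_i\tau_i$, we have $\tau_i(\Sigma-\tau_i)\asymp d_i$. If $\tau_i>\Sigma/2$ for some $i$, then
$$
M-d_i\lesssim\Sigma(\Sigma-\tau_i)\le2\tau_i(\Sigma-\tau_i)\lesssim d_i ,
$$
which is impossible on $\mathcal E$. Hence $\tau_i\Sigma\asymp d_i$, so $\Sigma^2\asymp M$ and $\tau_i\asymp d_i/\sqrt m$. This a priori bound proves uniqueness.

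For existence, put $z^0_i:=\log(d_i/\sqrt m)$ and consider $H(z)=(1-t)H(z^0)+t\log d$ for $t\in[0,1]$. The set of $t$ for which there is a solution with small coordinates $e^{z_i}$ contains zero. It is closed by the a priori bound and open by the inverse function theorem, so it contains one. Continuity in $\vartheta$ follows from the implicit function theorem. ∎

Write $\hat P_{ij}:=\hat P_{ij}(\vartheta_0)$, $\hat\tau_i:=\hat\tau_i(\vartheta_0)$, and $\nu_i:=d_i/\lambda$. When $\lambda\ge1$, each moment of $\nu_i$ is uniformly bounded. The next lemma is the main step. Note that $1+\lambda=o(\sqrt m)$.

**Lemma 3.** *For every nonrandom symmetric array $\psi$ with $\|\psi\|_\infty\le1$:*

1. $E\,1_{\mathcal E}\,\big|T(\vartheta_0;\psi)-\sum\xi_{ij}\psi_{ij}^\perp\big|\lesssim1+\lambda$.
2. $E\,1_{\mathcal E}\sum_i\big|\sum_j\hat P_{ij}\psi^\perp_{ij}\big|\lesssim\sqrt{m(1+\lambda)}$.
3. *If $\lambda\to\infty$, then $n^{-1}\sum_i(\hat\tau_i/\theta_i-1)^2\xrightarrow{p}0$.*

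*Proof.* **Step 1: Moments.** Using $\xi_{ij}^2=(1-2p_{ij})\xi_{ij}+p_{ij}(1-p_{ij})$, we obtain
$$
u_i=-\sum_jp_{ij}^2+\sum_j(\mu_i-2p_{ij})\xi_{ij}+\sum_{j\ne k}\xi_{ij}\xi_{ik}.
$$
Products of the $\xi$'s over distinct sets of dyads are orthogonal. Hence, for bounded nonrandom $k_i$,
$$
\|u_i\|_{L^2}\lesssim\lambda+\lambda^{3/2},\qquad
\Big\|\sum_ik_iu_i\Big\|_{L^2}\lesssim mr^2+\lambda\sqrt m+\lambda\sqrt n\lesssim(1+\lambda)\sqrt m. \tag{S.3}
$$
On $\mathcal E$, the Cauchy–Schwarz inequality gives $(\sum_i|u_i|)^2\lesssim m^2\Omega$. Pathwise bounds below are on $\mathcal E$.

**Step 2: An approximate solution.** Let $K_i(t):=\sum_jg_{ji}b_{ij}q(tb_{ij})$. On a fixed interval next to zero, $tK_i(t)$ has derivative of exact order $\sqrt m$ and second derivative $O(\sqrt m)$. Its inverse $t_i(\cdot)$ is thus defined on some interval $[0,c\sqrt m]$, with $t_i'=O(m^{-1/2})$, $t_i''=O(m^{-1})$, and $t_i(\mu_i)=\theta_i$.

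For active $i$, set
$$
\tilde\tau_i:=d_i/K_i\{t_i(d_i-1)\}\asymp d_i/\sqrt m,\qquad\text{so that}\qquad \chi_i\tilde\tau_i=t_i(d_i-1).
$$
Then $\tilde\tau_ib_{ij}q(\chi_i\tilde\tau_ib_{ij})=g_{ij}(d_i/\mu_i)(1+\zeta_{ij})$, where
$$
1+\zeta_{ij}:=\frac{q\{t_i(d_i-1)b_{ij}\}}{q(\theta_ib_{ij})}\cdot\frac{K_i(\theta_i)}{K_i\{t_i(d_i-1)\}} .
$$
A Taylor expansion in $d_i-1$ around $\mu_i$ gives bounded nonrandom $\ell_{ij}$ such that
$$
|\zeta_{ij}|\lesssim|x_i-1|/\sqrt m,\qquad \zeta_{ij}=\ell_{ij}(x_i-1)/\sqrt m+O\{(x_i-1)^2/m\}.
$$
Therefore $\tilde P_{ij}:=P_{ij}(\tilde\tau,\vartheta_0)$ satisfies
$$
\tilde P_{ij}=p_{ij}\Big(1+\frac{x_i}{\mu_i}+v_{ij}\Big)\Big(1+\frac{x_j}{\mu_j}+v_{ji}\Big),\qquad
v_{ij}=\frac{\ell_{ij}u_i}{\mu_i\sqrt m}+O\Big(\frac{\Omega_i}{\lambda m}\Big), \tag{S.4}
$$
with $|v_{ij}|\lesssim|u_i|/(\lambda\sqrt m)$. This also holds for inactive $i$, with $v_{ij}=0$.

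**Step 3: Row sums.** For a bounded nonrandom array $\phi$, not necessarily symmetric, put
$$
\bar\phi_i:=\sum_j\frac{p_{ij}}{\mu_i}\phi_{ij},\qquad L_i(\phi):=\sum_j\frac{p_{ij}}{\mu_i}\phi_{ij}\frac{x_j}{\mu_j}.
$$
The variable $L_i(\phi)$ is linear in $\xi$, with coefficients $O(1/m)$. Thus $EL_i^2\lesssim1/m$. The same bound holds conditional on any $D_{ij}=1$, so $E\sum_id_iL_i^2\lesssim1$.

Let $\tilde\phi_{ij}=\phi_{ij}+O(|x_i-1|/\sqrt m)$. In (S.4), the factor belonging to $i$ equals $(d_i/\mu_i)(1+\zeta_{ij})$, and the factor belonging to $j$ has bounded average over $j$. Consequently,
$$
\sum_j\tilde P_{ij}\tilde\phi_{ij}=d_i\{\bar\phi_i+e_i(\phi)\},\qquad
|e_i(\phi)|\lesssim|L_i(\phi)|+\sqrt{\Omega/m}+|x_i-1|/\sqrt m .
$$
By (S.1),
$$
E\,1_{\mathcal E}\sum_id_ie_i(\phi)^2\lesssim1+\lambda. \tag{S.5}
$$
Take $\phi=\tilde\phi=1$, and note that $1+e_i(1)\asymp1$ for active $i$. By Lemma 2, the variables $z_i:=\log(\hat\tau_i/\tilde\tau_i)$ are bounded, and (S.2) and (S.5) give
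$$
E\,1_{\mathcal E}\sum_id_iz_i^2\lesssim1+\lambda. \tag{S.6}
$$

Part 2 now follows from $|\hat P_{ij}-\tilde P_{ij}|\lesssim\tilde P_{ij}(|z_i|+|z_j|)$, the Cauchy–Schwarz inequality, (S.6), and (S.5) with $\phi=\psi^\perp$, for which $\bar\phi_i=0$.

For part 3, note that $\hat\tau_i/\theta_i=(d_i/\mu_i)\{1+O(\delta_n)\}e^{z_i}$. The average of $(x_i/\mu_i)^2$ is $O_p(1/\lambda)$. The average of $\nu_iz_i^2$ is $o_p(1)$ by (S.6). So is the average of $\nu_i^2z_i^2$, by the Cauchy–Schwarz inequality and the boundedness of $z_i$. This proves part 3.

**Step 4: Orthogonalization.** Let $\eta(t):=1+tq'(t)/q(t)$ and $\eta_{ij}:=\eta(\theta_ib_{ij})=1+O(r)$. By Lemma 1, there is an array $\psi^\circ_{ij}=\psi^\perp_{ij}-a_i-a_j$ such that
$$
\sum_jp_{ij}\eta_{ij}\psi^\circ_{ij}=0\quad\text{for all } i,\qquad \|a\|_\infty\lesssim r .
$$
By (2), $T$ vanishes on additive arrays. Hence
$$
T(\vartheta_0;\psi)=\sum\xi_{ij}\psi^\circ_{ij}-\sum(\hat P_{ij}-\tilde P_{ij})\psi^\circ_{ij}-\sum(\tilde P_{ij}-p_{ij})\psi^\circ_{ij}. \tag{S.7}
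$$
The first sum differs from $\sum\xi_{ij}\psi_{ij}^\perp$ by $O(r\sqrt m)=O(\lambda)$ in $L^2$.

For the second sum, put $\tilde\eta_{ij}:=\eta\{t_i(d_i-1)b_{ij}\}=\eta_{ij}+O(|x_i-1|/\sqrt m)$. Then
$$
\hat P_{ij}-\tilde P_{ij}=\tilde P_{ij}\{\tilde\eta_{ij}z_i+\tilde\eta_{ji}z_j+O(z_i^2+z_j^2)\}.
$$
By Step 3 with $\phi=\eta\psi^\circ$, the second sum equals $\sum_id_iz_ie_i(\eta\psi^\circ)+O(\sum_id_iz_i^2)$. Its expected absolute value on $\mathcal E$ is $O(1+\lambda)$, by (S.5) and (S.6).

**Step 5: The third sum in (S.7).** Expanding (S.4) produces five terms.

- The term $\sum_ix_i\bar\psi^\circ_i$ is $O(r\sqrt m)=O(\lambda)$ in $L^2$, because $\bar\psi^\circ_i=O(r)$.
- The term $\sum_{i\ne j}p_{ij}\psi_{ij}^\circ v_{ij}$ equals $m^{-1/2}\sum_ik_iu_i+O(\Omega)$ with bounded nonrandom $k_i$. It is controlled by (S.1) and (S.3).
- The term $\sum p_{ij}\psi^\circ_{ij}x_ix_j/(\mu_i\mu_j)$ is a quadratic form in $\xi$ with coefficients $O(r^2/\lambda^2)=O(1/m)$. Its diagonal part is $O(1)$ in $L^1$, and its off-diagonal part is $O(1)$ in $L^2$.
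- The term $\sum_{i\ne j}p_{ij}\psi^\circ_{ij}v_{ij}x_j/\mu_j$ equals $m^{-1/2}\sum_iu_iL_i(\psi^\circ\ell)+O(\Omega)$, since $\sum_j|x_j|\lesssim m$. By (S.3), its first part is $O\{n(\lambda+\lambda^{3/2})/m\}=O(1+\sqrt\lambda)$ in $L^1$.
- The term $\sum p_{ij}\psi^\circ_{ij}v_{ij}v_{ji}$ is $O\{(\sum_i|u_i|)^2/m^2\}=O(\Omega)$.

Each has expected absolute value $O(1+\lambda)$ on $\mathcal E$. This proves part 1. ∎

We record two consequences. By part 1, $\sum\hat P_{ij}\phi_{ij}=\sum p_{ij}\phi_{ij}+O_p(\sqrt m)$ for bounded nonrandom symmetric $\phi$. Expanding the square and using part 2 then shows that, for a bounded nonrandom vector array $\psi$,
$$
\sum\hat P_{ij}(k'\psi^\perp_{ij}+a_i+a_j)^2\ge\|k'\psi^\perp\|^2-o_p(m), \tag{S.8}
$$
uniformly over unit vectors $k$ and bounded $a$. Equality holds up to $o_p(m)$ when $a=0$. The coefficients of the $\hat P$-weighted regression are bounded, by Lemma 1 with $w_i=d_i/M$. Therefore
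$$
\hat J(\vartheta_0;\psi)=\langle\psi^\perp,\psi^{\perp\prime}\rangle+o_p(m). \tag{S.9}
$$

Finally, we describe how the fitted values vary with $\vartheta$. Put $\sigma_i:=(d_i-1)_+/\sqrt m\asymp\chi_i\hat\tau_i(\vartheta)$ and $\bar\sigma:=\sum_id_i\sigma_i/M$. On $\mathcal E$, we have $\sigma_i\le\delta_n$. Since $E\,d_i(d_i-1)\le\mu_i^2$, we also have $\bar\sigma=O_p(r)$.

**Lemma 4.** *Let $\vartheta,\vartheta^*\in\Theta$, $k:=\beta-\beta^*$, and $l:=\gamma-\gamma^*$. On $\mathcal E$, for active $i\ne j$,*
$$
\Delta_{ij}:=\log\frac{\hat P_{ij}(\vartheta)}{\hat P_{ij}(\vartheta^*)}=s_{ij}'k+z_i+z_j+q'(0)(\rho_{ij}+\rho_{ji})+R_{ij},
$$
*where $z_i:=\log\{\hat\tau_i(\vartheta)/\hat\tau_i(\vartheta^*)\}$, $\rho_{ij}:=\chi_i\hat\tau_i(\vartheta^*)\{b_{ij}(\beta^*,\gamma)-b_{ij}(\vartheta^*)\}$, and*
$$
|z_i|\lesssim|k|+(\sigma_i+\bar\sigma)|l|,\qquad |R_{ij}|\lesssim\delta_n\{|k|+(\sigma_i+\sigma_j+\bar\sigma)|l|\}.
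$$

*Proof.* Hold $\tau=\hat\tau(\vartheta^*)$ fixed. Since $b_{ij}(\vartheta)b_{ji}(\vartheta)=\exp(s_{ij}'\beta)$, moving from $\vartheta^*$ to $\vartheta$ changes $\log P_{ij}$ by $O\{|k|+(\sigma_i+\sigma_j)|l|\}$. The log row sums thus change by $O\{|k|+(\sigma_i+\bar\sigma)|l|\}$, and (S.2) gives the bound on $z_i$.

By the mean value theorem, the total change in $\log q(\chi_i\tau_ib_{ij})$ is
$$
\{q'(0)+O(\sigma_i)\}\,\chi_i\hat\tau_i(\vartheta^*)\{e^{z_i}b_{ij}(\vartheta)-b_{ij}(\vartheta^*)\}
=q'(0)\rho_{ij}+O\{\sigma_i(|k|+|z_i|+\sigma_i|l|)\}.
$$
Adding the corresponding term for $j$ completes the proof. ∎

In particular, $\|\Delta\|_\infty\lesssim|k|+\delta_n$. Thus (S.9) remains valid when $\vartheta_0$ is replaced by any random $\vartheta\in\Theta$ with $\beta\xrightarrow{p}\beta_0$.

### S-1.4. Proof of Theorem 2

Lemma 4 with $k=0$ gives
$$
\sup_{\vartheta\in\Theta}|T(\beta,\gamma;s)-T(\beta,\gamma_0;s)|\lesssim m\bar\sigma=O_p(\lambda\sqrt m). \tag{S.10}
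$$
Now take $\vartheta^*=\vartheta_0$ and $\vartheta=(\beta,\gamma_0)$. Then $\Delta_{ij}=A_{ij}+O(\delta_n|k|)$, where $A_{ij}:=s_{ij}'k+z_i+z_j$ and $\|z\|_\infty\lesssim|k|$. Both sets of fitted values satisfy (2), so
$$
k'\{T(\vartheta_0;s)-T(\beta,\gamma_0;s)\}=\sum\hat P_{ij}(e^{\Delta_{ij}}-1)A_{ij}\ge c\sum\hat P_{ij}A_{ij}^2-C\delta_nm|k|^2 .
$$
By (S.8) and Assumption 2, the right side is at least $c'm|k|^2$ for all $\beta\in B$, with probability approaching one. By Lemma 3, $T(\vartheta_0;s)=O_p(\sqrt m)$. Hence, uniformly over $\Theta$,
$$
k'T(\beta,\gamma;s)\le-c'm|k|^2+|k|\,O_p\{(1+\lambda)\sqrt m\}. \tag{S.11}
$$
When $\gamma=\gamma_0$, the factor $1+\lambda$ can be dropped.

The right side of (S.11) is negative on a small fixed sphere around $\beta_0$, with probability approaching one. By Brouwer's theorem, $T(\cdot,\gamma;s)$ then has a zero, so $\hat\beta(\gamma)$ is a zero. Inequality (S.11) now gives part 1.

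In the cases of part 2, we obtain $\hat k:=\hat\beta(\gamma)-\beta_0=O_p(m^{-1/2})$. By (S.10), we also have $T(\hat\beta(\gamma),\gamma_0;s)=o_p(\sqrt m)$. Replacing $s$ by $s^\perp$, which leaves $T$ unchanged, gives
$$
T(\vartheta_0;s)-T(\hat\beta(\gamma),\gamma_0;s)=\sum\hat P_{ij}s^\perp_{ij}(s_{ij}'\hat k+z_i+z_j)+o_p(m)|\hat k|=J_s\hat k+o_p(m)|\hat k| .
$$
The last equality uses Lemma 3(1) for the term in $\hat k$ and Lemma 3(2) for the terms in $z$. Applying Lemma 3(1) to $T(\vartheta_0;s)$ yields the linear representation.

The summands $\xi_{ij}s_{ij}^\perp$ are independent and bounded, with total variance $J_s\{1+o(1)\}$ of order $m$. Lyapunov's theorem gives normality. The claim about $\hat J$ follows from (S.9) and the observation after Lemma 4. ∎

### S-1.5. Proof of Theorem 3

**Step 1: Passing to the main network.** Deleting $\mathcal A$ removes $o(n^2)$ dyads. Projection coefficients are bounded, so the residual sum of squares of an array $\psi$ changes by $o(m)\|\psi\|_\infty^2$. By Pythagoras' theorem, the two residual arrays differ by $o(\sqrt m)\|\psi\|_\infty$ in $\|\cdot\|$. Thus Assumption 3 holds on the main network, $J$ changes by $o(m)$, and $\sum\xi_{ij}G_{ij}^\perp$ changes by $o_p(\sqrt m)$. We may therefore define these objects on the main network.

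**Step 2: The instruments.** The network within $\mathcal A$ has diverging average degree. Theorem 2(1), Lemma 3(3), and Lemma 4 give $\check\beta\xrightarrow{p}\beta_0$ and $n_0^{-1}\sum_{j\in\mathcal A}|\check\tau_j/\theta_j-1|\xrightarrow{p}0$.

The denominator of $\check\theta_i$ is therefore $\{1+o_p(1)\}\sum_{j\in\mathcal A}p_{ij}/\theta_i$, uniformly in $i$. Its numerator has mean $\sum_{j\in\mathcal A}p_{ij}\asymp n_0r^2\to\infty$ and variance no larger than its mean. Hence the average of $(\check\theta_i/\theta_i-1)^2$ is $o_p(1)$. It follows that $\check r/r\xrightarrow{p}1$ and
$$
\sup_{\gamma\in\Gamma}\|\nabla\check h(\gamma)-\nabla h(\gamma)\|=o_p(\sqrt m). \tag{S.12}
$$

**Step 3: The estimating function at the truth.** The instruments are bounded and independent of the main network, so Lemma 3 applies conditionally on them. It gives $E\,1_{\mathcal E}|T(\vartheta_0;\psi)|\lesssim\sqrt m\,\|\psi\|_\infty$.

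Expanding $\exp(V_{ij}'\gamma)$ gives $\check G(\gamma)=\sum_\kappa\gamma^\kappa\psi_\kappa/\kappa!$, a sum over multi-indices with $\|\psi_\kappa\|_\infty\le C^{1+|\kappa|}$. Since $T$ is linear in the array, we can bound the series term by term. Thus $T(\vartheta_0;\check G(\gamma))$ and its gradient in $\gamma$ are $O_p(\sqrt m)$, uniformly over $\Gamma$.

Combining this with Lemma 3(1) and (S.12), for any random $\tilde\gamma\xrightarrow{p}\gamma_0$ we get
$$
T(\vartheta_0;\check G(\tilde\gamma))=\sum\xi_{ij}G^\perp_{ij}+o_p(\sqrt m). \tag{S.13}
$$

**Step 4: The estimating function away from the truth.** Let $k:=\beta-\beta_0$, $l:=\gamma-\gamma_0$, and $N:=|k|+r|l|$, and fix any sequence $\epsilon_n\to0$. We claim that
$$
T(\vartheta;\psi)=T(\vartheta_0;\psi)-\big\langle\psi^\perp,\ s'k+r\{h(\gamma)-h(\gamma_0)\}\big\rangle+o_p(m)N, \tag{S.14}
$$
uniformly over $|k|\le\epsilon_n$, $\gamma\in\Gamma$, and all symmetric $\psi$ with $\|\psi\|_\infty\le1$.

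Apply Lemma 4 with $\vartheta^*=\vartheta_0$. Extend its formula to all pairs by setting $z_i=R_{ij}=0$ when $i$ is inactive. Since $\sigma_i\le r\nu_i$ and $\bar\sigma=O_p(r)$,
$$
|\Delta_{ij}|+|R_{ij}|/\delta_n\le O_p(1)\,N(1+\nu_i+\nu_j),\qquad \|\Delta\|_\infty=o(1).
$$
Also, $\hat P_{ij}/p_{ij}=(\hat\tau_i/\theta_i)(\hat\tau_j/\theta_j)\{1+O(\delta_n)\}$. Lemma 3(3), the moment bounds on $\nu_i$, and the Cauchy–Schwarz inequality give
$$
\sum|\hat P_{ij}-p_{ij}|(1+\nu_i+\nu_j)=o_p(m).
$$
Hence
$$
T(\vartheta_0;\psi)-T(\vartheta;\psi)=\sum\hat P_{ij}(e^{\Delta_{ij}}-1)\psi_{ij}^\perp=\langle\psi^\perp,\Delta-R\rangle+o_p(m)N .
$$
The array $z_i+z_j$ is orthogonal to $\psi^\perp$. Moreover, $|\chi_i\hat\tau_i-\hat\tau_i|\lesssim m^{-1/2}=r/\lambda$, so the average of $|\chi_i\hat\tau_i-\theta_i|$ is $o_p(r)$. Replacing $\chi_i\hat\tau_i$ by $\theta_i$ in $\rho_{ij}$ proves (S.14).

**Step 5: The initial estimator.** By Step 3, the criterion defining $\tilde\vartheta$ is $O_p(\sqrt m)$ at $\vartheta_0$, and hence at $\tilde\vartheta$. The instruments include $s$, so (S.11) gives $\tilde\beta\xrightarrow{p}\beta_0$.

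Let $k,l,N$ now refer to $\tilde\vartheta$, and put
$$
f:=s'k+r\{h(\tilde\gamma)-h(\gamma_0)\},\qquad \check f:=\int_0^1(k',\,rl')\,\check G(\gamma_0+tl)\,dt .
$$
Both $T(\tilde\vartheta;\check f)$ and $T(\vartheta_0;\check f)$ are $O_p(\sqrt m)N$. Also, $\|\check f\|_\infty\lesssim N$, and $\|\check f-f\|=o_p(\sqrt m)N$ by (S.12). Applying (S.14) to $\check f$ gives
$$
\|f^\perp\|^2=O_p(\sqrt m)N+o_p(m)N^2 .
$$
Assumption 3, applied with $k/r$ in place of $k$, gives $\|f^\perp\|^2\gtrsim mN^2$. Therefore $N=O_p(m^{-1/2})$. In particular, $l=O_p(1/\lambda)=o_p(1)$.

**Step 6: The update.** We have $h(\tilde\gamma)-h(\gamma_0)=\nabla h(\gamma_0)'l+O(|l|^2)$. Equations (S.12)–(S.14) therefore give
$$
T(\tilde\vartheta;\check G(\tilde\gamma))=\sum\xi_{ij}G^\perp_{ij}-J\begin{pmatrix}k\\ rl\end{pmatrix}+o_p(\sqrt m).
$$
Apply (S.9) at $\tilde\vartheta$ to $\check G(\gamma_0)$, conditionally on the instruments. Together with (S.12) and $\|\check G(\tilde\gamma)-\check G(\gamma_0)\|_\infty=o_p(1)$, this gives $\hat J=J+o_p(m)$.

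Substituting into the update and using $\check r/r\xrightarrow{p}1$ yields the linear representation. Normality follows from Lyapunov's theorem. ∎

### S-1.6. Proof of Theorem 4

Write $G^\perp_{ij}=G_{ij}-a_i-a_j$, where the $a_i$ are bounded. Define the submodel by
$$
\begin{pmatrix}\beta_t-\beta_0\\ r(\gamma_t-\gamma_0)\end{pmatrix}=J^{-1/2}t,\qquad \alpha_{t,i}=\alpha_i-a_i'J^{-1/2}t .
$$
For fixed $t$, the changes in $\beta$ and $\alpha_i$ are $O(m^{-1/2})$, and the change in $\gamma$ is $O(1/\lambda)=o(1)$. Expand the formula for $\log p_{ij}$ in Section S-1.2 and use $p_{ij}\to0$. Uniformly over dyads, the log odds of a link change by
$$
\Lambda_{ij}=t'J^{-1/2}G^\perp_{ij}+o(m^{-1/2}).
$$
The log likelihood ratio is therefore
$$
\sum\xi_{ij}\Lambda_{ij}-\sum\{\log(1-p_{ij}+p_{ij}e^{\Lambda_{ij}})-p_{ij}\Lambda_{ij}\}
=t'J^{-1/2}\sum\xi_{ij}G^\perp_{ij}-\tfrac12|t|^2+o_p(1).
$$
Since $J^{-1/2}\sum\xi_{ij}G^\perp_{ij}\xrightarrow{d}N(0,I)$, the submodel is locally asymptotically normal with identity information.

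In such a model, the local asymptotic minimax risk for estimating $t$ is at least $E\mathcal L\{N(0,I)\}$ (van der Vaart and Wellner, 1996, Theorem 3.11.5). This is the stated bound.

By Theorem 3 and Le Cam's third lemma, the normalized error of our estimator converges to $N(0,I)$ under every fixed $t$. This gives equality for bounded continuous losses.

For the last claim, hold $\gamma$ fixed and replace $(G,J)$ by $(s,J_s)$. The same argument then requires only $m\to\infty$, with Theorem 2(2) in place of Theorem 3. ∎
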